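\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rest}{\mathord{\restriction}}

\subjclass[2020]{54A25, 03E02, 54D20}
\keywords{tightness, $G_\delta$-modification, Lindel\"of, free sequence, Ramsey's theorem}

\title[$G_\delta$-tightness]{Short proofs on the tightness of $G_\delta$-modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\delta$ be the space obtained from $X$ by making all $G_\delta$ sets open.
Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss proved that
$t(X_\delta)\le 2^{t(X)}$ holds for regular Lindel\"of spaces and may fail without
the Lindel\"of property.

We give short proofs of both parts. The failure is shown in ZFC, by a space whose
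properties can be read off from the theorems of Ramsey and Erd\H os--Rado. For
countably tight spaces the bound follows from one diagonalization along a tree.
For arbitrary tightness we shorten a closing-off argument of Bella and Spadaro
and remove its use of regularity.
\end{abstract}

\maketitle

\section{Introduction}

The $G_\delta$ subsets of a space $X$ form a base for a finer topology, and the
resulting space $X_\delta$ is called the $G_\delta$-modification of $X$.
Bella and Spadaro asked in \cite{BS1} whether $t(X_\delta)\le 2^{t(X)}$ holds for
all Hausdorff spaces, or at least for the compact ones. Dow, Juh\'asz, Soukup,
Szentmikl\'ossy and Weiss \cite{DJSSW} gave a two-part answer. They proved the
inequality for regular Lindel\"of spaces by means of elementary submodels, and they
showed that, consistently, $t(X_\delta)$ can be arbitrarily large for Fr\'echet spaces $X$.

Both parts have been revisited. Spadaro \cite{S}, again with elementary submodels,
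weakened regularity to the Hausdorff property. Bella and Spadaro \cite{BS2} proved
the regular case by an explicit closing-off argument, the simplest earlier proof
known to us. Their argument also gives $t(X_\delta)\le\cont$ for regular spaces
without uncountable free sequences. The first ZFC counterexample to the general
inequality is due to Usuba \cite{U}.

In this note we prove both parts in full. Two of the proofs are, as far as we know,
new and simpler than the earlier ones: that of the bound for countably tight spaces
(Theorem \ref{tm:tree}) and that of the negative answer (Theorem \ref{tm:ramsey}).
For the other two we have not found a simpler method, and the gain is only in length
and, in the first case, generality. The proof of the bound for arbitrary tightness
(Theorem \ref{tm:lind}) is a trimmed form of the one in \cite{BS2} that works for
Hausdorff spaces. The Fr\'echet example (Theorem \ref{tm:frechet}) is the one from
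\cite{DJSSW}.

Our notation for cardinal functions is that of \cite{J}, and closures are always
taken in $X$. Once a point $p\in X$ is fixed, we call $E\subset X$ \emph{small} if
$p\notin\overline E$, and \emph{$\sigma$-small} if it is a countable union of small sets.
Taking complements shows that $E$ is $\sigma$-small exactly when some $G_\delta$ set
containing $p$ misses $E$. So, for an infinite cardinal $\kappa$, the inequality
$t(p,X_\delta)\le\kappa$ says that every set which is not $\sigma$-small has a subset
of size at most $\kappa$ which is not $\sigma$-small.

\section{Upper bounds for the tightness of $G_\delta$-modifications}

Suppose that $X$ is regular, or Lindel\"of and Hausdorff, and that $p\in X$. Then for
each small set $D$ we can fix
\begin{equation}\tag{$*$}
\text{a $\sigma$-small open set } U(D)\supset\overline D .
\end{equation}
In the first case separate $p$ from $\overline D$. In the second, cover $\overline D$
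by countably many small open sets. If $D$ is not small, put $U(D)=\emptyset$.

\begin{theorem}\label{tm:lind}
Every Lindel\"of Hausdorff space $X$ satisfies $t(X_\delta)\le 2^{t(X)}$.
\end{theorem}

\begin{proof}
Put $\tau=t(X)$, fix $p\in X$, and suppose that $A\subset X$ is not $\sigma$-small.
For each countable family $\mc D$ of subsets of $X$ pick
\[
a(\mc D)\in A\setminus\bigcup\{U(D):D\in\mc D\}.
\]
For $\alpha<\tau^+$ let $B_\alpha$ consist of the points $a(\mc D)$ with
$\mc D\subset[\bigcup_{\beta<\alpha}B_\beta]^{\le\tau}$, and let
$B=\bigcup_{\alpha<\tau^+}B_\alpha\subset A$. Since $(2^\tau)^\tau=2^\tau$, every
$B_\alpha$, and hence $B$, has size at most $2^\tau$. Since $\tau^+$ is regular,
$a(\mc D)\in B$ for every countable $\mc D\subset[B]^{\le\tau}$.

Assume that $B=\bigcup_{n<\omega}E_n$ with each $E_n$ small. By tightness, the sets
$U(D)$ with $D\in[E_n]^{\le\tau}$ cover the Lindel\"of set $\overline{E_n}$. Hence
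$B\subset\bigcup\{U(D):D\in\mc D\}$ for some countable $\mc D\subset[B]^{\le\tau}$,
which contradicts $a(\mc D)\in B$. So $B$ is not $\sigma$-small.
\end{proof}

For countably tight spaces, both the closing-off and the covering step can be replaced
by a single diagonalization. Recall that $\langle y_\alpha:\alpha<\omega_1\rangle$ is
a \emph{free sequence} if, for every $\alpha$, the sets $\{y_\beta:\beta<\alpha\}$ and
$\{y_\beta:\beta\ge\alpha\}$ have disjoint closures. We write $F(X)=\omega$ if $X$
contains no such sequence. Countably tight Lindel\"of spaces have this property, since
a complete accumulation point of the sequence would lie in the closure of every tail
and of some initial segment.

The regular case of the next statement is from \cite{BS2}. Our proof combines the usual
way of producing a free sequence, as in \cite{BS2}, with the familiar device of letting
a colouring select a branch of a tree.

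\begin{theorem}\label{tm:tree}
Let $X$ be regular, or Lindel\"of and Hausdorff. If $F(X)=\omega$, then
$t(X_\delta)\le\cont$.
\end{theorem}

\begin{proof}
Fix $p\in X$ and suppose that $A\subset X$ is not $\sigma$-small. By recursion on the
length of $s\in\omega^{<\omega_1}$, put
\[
D(s,n)=\{x_{s\rest\beta}:\beta\in\operatorname{dom}s,\ s(\beta)=n\}
\]
and pick $x_s\in A$ outside the countably many sets $U(D(s\rest\alpha,n))$, where
$\alpha\le\operatorname{dom}s$ and $n<\omega$. The set $B$ of all points $x_s$ has size
at most $\cont$.

Assume that $B=\bigcup_{n<\omega}E_n$ with each $E_n$ small. Define
$g:\omega_1\to\omega$ recursively so that $x_{g\rest\alpha}\in E_{g(\alpha)}$, and take
a value $n$ that $g$ attains uncountably often. In the sequence
$\langle x_{g\rest\alpha}:g(\alpha)=n\rangle$, the terms with index below $\alpha$ form
the small set $D=D(g\rest\alpha,n)\subset E_n$, and all other terms avoid the open set
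$U(D)\supset\overline D$. So the sequence is free, a contradiction.
\end{proof}

This argument does not extend as it stands to uncountable tightness, because a node of
uncountable length would require $x_s$ to avoid uncountably many $\sigma$-small sets.
We do not know the answer to the following question.

\medskip

PROBLEM 1. Can Theorem \ref{tm:lind} be proved for arbitrary $t(X)$ by a diagonalization
along a single branch?

\section{Countably tight spaces whose $G_\delta$-modifications have large tightness}

Let $\mc I$ be a proper ideal on a set $A$ that contains all finite sets. We denote by
$X(\mc I)$ the space $A\cup\{p\}$ in which the points of $A$ are isolated and the
neighbourhoods of $p$ are the complements of the members of $\mc I$. It is Hausdorff
and zero-dimensional, and its small sets are precisely the members of $\mc I$.

Our counterexample uses the ideal of graphs without infinite cliques, whose countable
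version is well known as the Ramsey ideal. We need two classical facts.
\begin{itemize}
\item Ramsey's theorem: if $H$ is infinite and $[H]^2$ is the union of finitely many
sets, then one of them includes $[K]^2$ for some infinite $K$.
\item The Erd\H os--Rado theorem \cite{ER}: if $[\cont^+]^2$ is the union of countably
many sets, then one of them includes $[K]^2$ for some uncountable $K$.
\end{itemize}

\begin{theorem}\label{tm:ramsey}
There is, in ZFC, a countably tight zero-dimensional Hausdorff space $X$ with
$t(X_\delta)=\cont^+$.
\end{theorem}

\begin{proof}
Let $\mc I$ be the family of those $E\subset[\cont^+]^2$ that include no $[K]^2$ with
$K$ infinite. It is an ideal by Ramsey's theorem; put $X=X(\mc I)$. A subset of
$[\cont^+]^2$ that is not small includes $[K]^2$ for some countably infinite $K$, and
this countable set is not small either. So $t(X)=\omega$.

By the Erd\H os--Rado theorem, $[\cont^+]^2$ is not $\sigma$-small. On the other hand,
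let $B\subset[\cont^+]^2$ have size at most $\cont$, and assign distinct points
$r_\alpha\in2^\omega$ to the ordinals $\alpha\in\bigcup B$. Then $B$ is the union of
the graphs
\[
\bigl\{\{\alpha,\beta\}\in B:r_\alpha(n)\ne r_\beta(n)\bigr\},\qquad n<\omega,
\]
which are bipartite and therefore small. Thus $\cont<t(X_\delta)\le|X|=\cont^+$.
\end{proof}

The same space shows that Theorem \ref{tm:lind} needs the Hausdorff property.

\begin{corollary}
There is a countably tight compact $T_1$ space $Z$ with $t(Z_\delta)=\cont^+$.
\end{corollary}

\begin{proof}
Add one point to the space $X$ of Theorem \ref{tm:ramsey}. Keep $X$ as an open subspace,
and let the neighbourhoods of the new point be the cofinite sets containing it. The
resulting space $Z$ is compact, $T_1$ and countably tight. It has size $\cont^+$, and
$X_\delta$ is a subspace of $Z_\delta$.
\end{proof}

To complete the negative part of the answer we turn to the Fr\'echet example. The space
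and the gluing along a club are both taken from \cite{DJSSW}; we only shorten the
verification. A set $S\subset\kappa$ is \emph{non-reflecting} if every $\eta<\kappa$ of
uncountable cofinality has a club subset disjoint from $S$.

\begin{theorem}\label{tm:frechet}
Suppose that the uncountable regular cardinal $\kappa$ has a non-reflecting stationary
subset $S$ consisting of ordinals of cofinality $\omega$. Then some zero-dimensional
Hausdorff Fr\'echet space $X$ on $\kappa+1$ satisfies $t(X_\delta)=\kappa$.
\end{theorem}

\begin{proof}
Let $\mc I$ be the ideal of those subsets of $\kappa$ that have no limit point in $S$,
in the sense of the order topology, and put $X=X(\mc I)$. A subset of $\kappa$ that is
not small contains an increasing $\omega$-sequence with supremum in $S$. This sequence
has only finitely many terms in each small set, so it converges to $p$. Hence $X$ is
Fr\'echet.

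The limit points of an unbounded subset of $\kappa$ form a club, so small sets are
bounded and $\kappa$ is not $\sigma$-small. Let $\eta\le\kappa$ be the least ordinal
that is not $\sigma$-small; then $\operatorname{cf}\eta>\omega$. Subsets of $\kappa$ of
size less than $\kappa$ are bounded, so it suffices to show that $\eta=\kappa$.

If $\eta<\kappa$, take a club $C\subset\eta\setminus S$ with $0\in C$. It divides $\eta$
into the intervals $[\gamma,\gamma')$, where $\gamma\in C$ and $\gamma'$ is the next
element of $C$. Write $[\gamma,\gamma')=\bigcup_{n<\omega}E_{\gamma,n}$ with each
$E_{\gamma,n}$ small, and put $E_n=\bigcup_{\gamma\in C}E_{\gamma,n}$. A limit point of
$E_n$ in $S$ cannot belong to $C\cup\{\eta\}$. It would therefore lie strictly between
some $\gamma$ and $\gamma'$ and be a limit point of $E_{\gamma,n}$, which is impossible.
So $\eta=\bigcup_{n<\omega}E_n$ is $\sigma$-small, a contradiction.
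\end{proof}

By Jensen's results \cite{Je}, in the constructible universe every uncountable regular
cardinal that is not weakly compact has a subset $S$ as in Theorem \ref{tm:frechet}.
In that model, therefore, no cardinal bounds $t(X_\delta)$ for all Fr\'echet spaces $X$,
as was observed in \cite{DJSSW}.

\end{document}
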